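\documentclass[pra]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Exact stability interval of two-dimensional solitons trapped in a
circle of enhanced self-focusing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the stable fundamental solitons of the two-dimensional (2D) cubic
nonlinear Schr\"{o}dinger equation whose self-focusing (SF) coefficient equals
$1$ in a circle and $1-\Delta g$ outside of it. The results are rigorous and
hold for every contrast $0<\Delta g\leq 1$. There is a threshold norm $N_{\ast}$,
smaller than the Townes norm $N_{T}$, below which no fundamental soliton exists.
Each norm in the interval $N_{\ast}<N<N_{T}$ is carried by exactly two solitons,
and the one with the larger propagation constant is orbitally stable against
arbitrary perturbations. All other fundamental solitons, except for the marginal
one at $N=N_{\ast}$, are exponentially unstable. The width of the interval
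strictly grows with $\Delta g$, and $N_{\ast}>N_{T}/(1+e^{-2}\Delta g)$, which
turns the known variational estimate into a strict bound. For small contrast,
$N_{T}-N_{\ast}=c_{0}\Delta g+O(\Delta g^{2})$, where $c_{0}$ is expressed exactly
in terms of the Townes profile and is smaller than its variational value.
\end{abstract}

\maketitle

\noindent OCIS numbers: 190.6135, 190.3270, 190.4390\bigskip

Spatial modulation of the Kerr coefficient offers a way to trap light beams and
Bose-Einstein condensates without a linear potential \cite{review}. In the 2D
geometry, such a trap has to overcome the critical collapse, which destabilizes
the Townes solitons of the uniform medium. Numerical studies indicate that smooth
lattices are inefficient in this respect \cite{Sivan}, whereas SF circles
\cite{SM06,circles} and stripes \cite{stripes} with sharp edges can succeed.
Sakaguchi and Malomed \cite{SM12} found that a circle does so even if the host
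medium is SF too. Their conclusion was based on the variational approximation
(VA), the Vakhitov-Kolokolov (VK) criterion \cite{VK}, and simulations. In
particular, the VA predicts stable solitons at
$(1+e^{-2}\Delta g)^{-1}<N/(2\pi)<1$, where $\Delta g$ is the contrast between the
circle and the host.

The rigorous stability results closest to this setting are perturbative: they
concern solitons which are narrow on the scale of a smooth modulation
\cite{FW,LWW,LWY}. Global results on the dependence of the norm on the propagation
constant are available for a uniform nonlinearity in a ball with impenetrable
walls \cite{FM,NTV}, where the norm is monotonic in the critical case. For norm
curves which turn, uniqueness of the turning point is a delicate issue. For
example, for the double-power nonlinearity it was conjectured in Ref.~\cite{LRN},
and proved in a near-critical range in the recent work \cite{Hajaiej}. To our
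knowledge, neither the stability of the solitons in the circle nor their number
has been established rigorously.

The aim of this Letter is to settle both questions for all SF or linear host
media, with no small parameter. As in the theory of exact multiplicity \cite{KLO},
the strategy is to show that the solution curve can turn in one direction only.
The main new ingredient is the determination of that direction (Lemmas 4 and 5).

The model is that of Ref.~\cite{SM12},
\begin{equation}
i\phi_{z}=-(1/2)\nabla^{2}\phi-g|\phi|^{2}\phi ,  \label{NLS}
\end{equation}
with $g=1$ in the circle of radius $2$ and $g=1-\varepsilon$ outside, where
$\varepsilon\equiv\Delta g\in(0,1]$. We substitute
$\phi=8^{-1/2}u(x/2,y/2)e^{-i\mu z}$ and $\omega=-8\mu>0$, and use the rescaled
coordinates from now on, so that the edge of the circle is at $r=1$:
\begin{equation}
-\nabla^{2}u+\omega u=gu^{3},\qquad N\equiv\int|\phi|^{2}=\frac{1}{2}\int u^{2}.
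\label{u}
\end{equation}
Integrals without a differential are taken over the plane, or over the indicated
part of it. A \emph{soliton} means a positive solution $u\in H^{1}$ of
Eq.~(\ref{u}). The Townes profile $Q$ is the radial soliton for $g\equiv1$ and
$\omega=1$. It is unique, the linearization around it has no radial kernel
\cite{Kwong,CGNT}, and its norm is $N_{T}\approx5.85$.

\medskip\noindent\textbf{Theorem.} \emph{Let $0<\Delta g\leq1$.}

\emph{(A) The solitons with $N\leq N_{T}$ form a single analytic family
$u_{\omega}$, $\omega_{1}\leq\omega<\infty$. Its norm has exactly one critical
point $\omega_{\ast}$, a nondegenerate minimum $N_{\ast}$, and
$N(\omega_{1})=N(\infty)=N_{T}$. Thus the number of solitons is zero for
$N<N_{\ast}$, one for $N=N_{\ast}$ or $N=N_{T}$, and two for $N_{\ast}<N<N_{T}$.}

\emph{(B) The solitons $u_{\omega}$ with $\omega>\omega_{\ast}$ are orbitally stable
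in $H^{1}$, with no symmetry imposed on the perturbations. For every other soliton,
of any norm, except for $u_{\omega_{\ast}}$, the linearization of Eq.~(\ref{NLS})
has an exponentially growing mode.}

\emph{(C) The width $\Delta N=N_{T}-N_{\ast}$ is a strictly increasing function of
$\Delta g$, and}
\begin{equation}
(1+e^{-2}\Delta g)^{-1}<N_{\ast}/N_{T}<1 .  \label{bound}
\end{equation}
\emph{As $\Delta g\rightarrow0$, one has $\Delta N=c_{0}\Delta g+O(\Delta g^{2})$,
where}
\begin{equation}
c_{0}=\frac{\pi}{4}s_{\ast}^{2}Q^{4}(s_{\ast})
-\frac{\pi}{2}\int_{s_{\ast}}^{\infty}Q^{4}s\,ds,\qquad 0<c_{0}<e^{-2}N_{T},
\label{c0}
\end{equation}
\emph{and $s_{\ast}$ is the only positive root of $Q(s)+sQ'(s)=0$.}
\medskip

We begin the proof with the shape of an arbitrary soliton. By standard elliptic
estimates, $u$ is $C^{1}$, is smooth at $r\neq1$, and decays exponentially along
with its gradient. It is also axisymmetric, by the method of moving planes
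\cite{GNN}. Indeed, let $u^{\lambda}$ be its reflection in the line $x=\lambda>0$,
and let $f=(u-u^{\lambda})_{+}$ in the half-plane $x>\lambda$. As $g\geq0$ does not
increase with $r$, the equations give
$\int(|\nabla f|^{2}+\omega f^{2})\leq3\int u^{2}f^{2}\leq
\mathrm{const}\,\|u\|_{L^{4}(f>0)}^{2}\|f\|_{H^{1}}^{2}$.
Hence $f=0$ for large $\lambda$. Whenever $f=0$, the strong maximum principle gives
$u^{\lambda}>u$ in the half-plane, because $g$ is not symmetric about the line.
Then $\|u\|_{L^{4}(f>0)}$ is small, and $f=0$, for nearby $\lambda$ too. The line
can therefore be moved to $\lambda=0$, from any direction.

Throughout, we use the notation
\begin{equation}
b=u(1),\quad V=gu^{2},\quad m=ru^{2},\quad P=-u'/u,\quad Y=rP,\quad
\nu=2P-1/r=-m'/m .
\end{equation}
At $r\neq1$, one has $V'=-2PV$ and $P'=G+V$, where $G=P^{2}-P/r-\omega$.

\medskip\noindent\textbf{Lemma 1.} \emph{For $0\leq\varepsilon\leq1$, every radial
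soliton satisfies $u^{2}(0)>2\omega$ and, at $r>0$, $P>0$, $\nu'>0$, $Y'>0$, $G<0$,
and $(P/r)'<0$.}

\emph{Proof.} The function $E=u'^{2}-\omega u^{2}+gu^{4}/2$ obeys $E'=-2u'^{2}/r$,
jumps down at $r=1$, and vanishes at infinity, so $E>0$. At any zero of $u'$ this
gives $gu^{2}>2\omega$ and $u''<0$. Hence $r=0$ is the only such zero, and $P>0$.
Next, differentiation yields
\begin{equation}
\begin{aligned}
(m\nu')'&=-m\,(4PV+r^{-3}), &\qquad (u^{2}Y'/r)'&=-2u^{2}P\,(P+rV)/r,\\
(mG)'&=m\,(\nu V+P/r^{2}), & \left[r^{3}(P/r)'\right]'&=2r^{2}PG .
\end{aligned}
\label{four}
\end{equation}
At $r=1$, $G$ is continuous, while $\nu'$, $Y'$, and $(P/r)'$ jump down. The
functions $m\nu'$ and $u^{2}Y'/r$ thus decrease, and they vanish at infinity, so
they are positive. Where $\nu<0$, the inequality $G<0$ is obvious. On the half-line
where $\nu\geq0$, it holds because $mG$ increases to zero. Finally, $r^{3}(P/r)'$
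decreases from its zero value at $r=0$. This proves the lemma.
\medskip

The lemma provides a comparison with the Gaussian used in the VA. Integrating
$(r^{2}E)'=-2\omega ru^{2}+gru^{4}$, with the jump at $r=1$ included, and also
multiplying Eq.~(\ref{u}) by $u$ and integrating, we obtain
\begin{equation}
\int gu^{4}=4\omega N+\pi\varepsilon b^{4},\qquad
2\int|\nabla u|^{2}=\int gu^{4}+\pi\varepsilon b^{4}.  \label{Poh}
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{Every soliton has
$N>N_{T}/(1+e^{-2}\varepsilon)$. If $Y(1)\leq1/2$, then $N>N_{T}$.}

\emph{Proof.} The sharp inequality $\int u^{4}\leq2(N/N_{T})\int|\nabla u|^{2}$
\cite{W83} and Eq.~(\ref{Poh}) give
\begin{equation}
\frac{N_{T}}{N}\leq1+\varepsilon T,\qquad
T\equiv\frac{\pi b^{4}-\int_{r>1}u^{4}}{\int u^{4}} .  \label{T}
\end{equation}
Let $t=2Y(1)$. Since $P/r$ decreases, $u^{4}>b^{4}\exp[-t(r^{2}-1)]$ on both sides
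of $r=1$. Consequently, $\int_{r>1}u^{4}>\pi b^{4}/t$ and
$\int u^{4}>\pi b^{4}e^{t}/t$. Thus $T<0$ for $t\leq1$, and
$T<(t-1)e^{-t}\leq e^{-2}$ for $t>1$. This proves the lemma.
\medskip

We call a soliton \emph{confined} if $Y(1)>1/2$, i.e., $\nu(1)>0$. By Lemma 2, all
solitons with $N\leq N_{T}$ are confined. Small perturbations are governed by the
operators $L=-\nabla^{2}+\omega-3V$ and $L_{-}=-\nabla^{2}+\omega-V$. For radial $f$,
one has $L(uf)=u\mathcal{L}f$, where $\mathcal{L}f=-(mf')'/m-2Vf$. At $r\neq1$,
\begin{equation}
\mathcal{L}Y=2\omega-2V,\qquad \mathcal{L}\nu=2V/r+r^{-3},\qquad
\left[m(f_{1}'f_{2}-f_{1}f_{2}')\right]'
=m\,(f_{1}\mathcal{L}f_{2}-f_{2}\mathcal{L}f_{1}).  \label{Wr}
\end{equation}

Two solutions of $\mathcal{L}f=0$ will be needed. The first, $\chi$, is regular at
the origin, with $\chi(0)=-1$. The second, $\zeta$, is defined at $r\geq1$ by the
Volterra equation
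\[
\zeta(r)=1-2\int_{r}^{\infty}\frac{ds}{m(s)}\int_{s}^{\infty}mV\zeta\,dr' .
\]
For a confined soliton, $\int_{r}^{\infty}m\,dr'\leq m(r)/\nu(1)$, so this equation
has a bounded solution with a bounded derivative. Up to a factor, $u\zeta$ is the
only solution of $L(uf)=0$ that is square-integrable at infinity. Moreover,
$\zeta>0$. Otherwise, by Eq.~(\ref{Wr}), $m(\zeta'\nu-\zeta\nu')$ would increase to
zero beyond the last zero of $\zeta$, although it is positive at that point. The
Volterra equation then gives $\zeta'\geq0$.

\medskip\noindent\textbf{Lemma 3.} \emph{For a confined soliton, $L$ has exactly one
negative eigenvalue and no kernel. If $\chi$ vanishes somewhere in $(0,1]$, then
$\chi'>0$ at all $r>0$.}

\emph{Proof.} By Sturm's theorem, the number of negative radial eigenvalues equals
the number of zeros of $\chi$. It is at least one, as $\int uLu<0$. If $\chi$ has no
zeros in $(0,1]$, then it has one at $r>1$. Hence it is not proportional to
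$\zeta>0$, and by the separation theorem it has no other zeros.

If the first zero is $r_{0}\leq1$, we adapt Kwong's argument \cite{Kwong}. Let
$\theta=1-\omega/u^{2}(r_{0})$ and $W=m[\chi'(Y-\theta)-\chi Y']$. Then $W(0)=0$, and
\[
W'=2\omega m\chi\left[1-V/u^{2}(r_{0})\right].
\]
This is positive at $r<r_{0}$, and also at $r>r_{0}$ as long as $\chi>0$. The jump of
$W$ at $r=1$ is $\varepsilon b^{4}\chi(1)$, which is nonnegative under the same
proviso. On $(0,r_{0}]$ we have $\chi'>0$, since $(m\chi')'=-2mV\chi$. Thus
$W(r_{0})>0$ implies $Y>\theta$ at $r\geq r_{0}$. Then $\chi'(Y-\theta)>\chi Y'>0$,
so $\chi$ keeps increasing and has no second zero. As $W$ does not tend to zero,
$\chi$ is not proportional to $\zeta$.

In both cases there is one negative radial eigenvalue and no radial kernel. Let
$L_{1}$ be the restriction of $L$ to the first angular harmonic. The positive
function $p=-u'$ obeys $L_{1}p=\varepsilon b^{3}\delta(r-1)$ (cf. Ref.~\cite{SM06}).
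Hence
\[
\int_{0}^{\infty}fL_{1}f\,r\,dr\geq\int_{0}^{\infty}p^{2}[(f/p)']^{2}r\,dr
+\varepsilon b^{3}f^{2}(1)/p(1)>0
\]
for $f\neq0$. Higher harmonics only increase the quadratic form. This proves the
lemma.
\medskip

By the implicit function theorem, each confined soliton belongs to a locally unique
analytic family $u_{\omega}$. (Positivity persists, because the same family is
obtained with $u^{3}$ replaced by $u_{+}^{3}$.) Denote $\partial/\partial\omega$ by a
dot. Then $L\dot{u}=-u$ and $Lu=-2gu^{3}$, hence $\int gu^{3}\dot{u}=N$.
Differentiating the first of Eqs.~(\ref{Poh}), we arrive at the exact relation
\begin{equation}
\omega\dot{N}=-\pi\varepsilon b^{3}\dot{b}.  \label{slope}
\end{equation}
Thus the VK criterion, $\dot{N}>0$, is decided by the field at the edge of the
circle.

Now we consider a confined soliton with $\dot{N}=0$, and define
\begin{equation}
\psi=\dot{u}/u,\qquad \eta=-\psi',\qquad H=\eta^{2}+2V\psi^{2}.
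\end{equation}
Here $\mathcal{L}\psi=-1$, and $\psi(1)=0$ by Eq.~(\ref{slope}), so $H$ is continuous.
The sign of $\ddot{N}$ will follow from comparing $H$ with $H(1)$, first outside of
the circle and then inside. At $r\geq1$, we introduce the bounded functions
\[
\sigma=-\zeta'/\zeta\leq0,\qquad h=(m\zeta)^{-1}\int_{r}^{\infty}m\zeta\,dr'>0,
\]
which satisfy
\begin{equation}
\sigma'=\sigma^{2}+\nu\sigma+2V,\qquad h'=(\sigma+\nu)h-1 .  \label{sh}
\end{equation}
Integrating the last of Eqs.~(\ref{Wr}) for the pair $\zeta,\psi$ from infinity, we
find
\begin{equation}
\eta=h+\sigma\psi,\qquad\text{i.e.,}\qquad(\psi/\zeta)'=-h/\zeta .  \label{eta}
\end{equation}
In particular, $\eta(1)=h(1)$, while at $r>1$ the function $\psi$ is negative and
grows at most linearly.

\medskip\noindent\textbf{Lemma 4.} \emph{One has $\nu h<1$ at $r\geq1$, and
$\int_{1}^{\infty}m\zeta\,[H-H(1)]\,dr<0$.}

\emph{Proof.} Consider the equation
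\begin{equation}
f'=(k\sigma+\nu)f+S  \label{rule}
\end{equation}
at $r\geq1$, with a constant $k$ and bounded $S$. It is equivalent to
$(m\zeta^{k}f)'=m\zeta^{k}S$, so its only bounded solution is
$f=-(m\zeta^{k})^{-1}\int_{r}^{\infty}m\zeta^{k}S\,dr'$. Therefore $S\leq0$ implies
$f\geq0$, and $S<0$ implies $f>0$.

Define $q_{2},q_{1},q_{0}$ successively as the bounded solutions of
\begin{equation}
\begin{aligned}
q_{2}'&=(3\sigma+\nu)q_{2}+2\sigma^{2}+4V,\\
q_{1}'&=(2\sigma+\nu)q_{1}+hq_{2}+2\sigma h,\\
q_{0}'&=(\sigma+\nu)q_{0}+2hq_{1}+2h^{2}.
\end{aligned}
\label{q}
\end{equation}
(These are the equations for the second derivatives of $P$ with respect to $\ln u$
and $\omega$ among the decaying solutions, but this interpretation is not needed.)
By Eqs.~(\ref{eta}) and (\ref{q}), the function $\Xi=q_{0}+2q_{1}\psi+q_{2}\psi^{2}$
obeys $\Xi'=(\sigma+\nu)\Xi+2H$. Integration, with $\psi(1)=0$ and $H(1)=h^{2}(1)$,
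gives
\begin{equation}
\int_{1}^{\infty}m\zeta\,[H-H(1)]\,dr
=-\tfrac{1}{2}\,m\zeta\,(q_{0}+2h^{3})\big|_{r=1}.  \label{out}
\end{equation}

It remains to show that $q_{0}+2h^{3}>0$. Each function in the following table is
bounded, since $P$ is bounded at $r\geq1$ by the inequality $G<0$. Each satisfies
Eq.~(\ref{rule}) with the indicated $k$ and $S$:
\[
\begin{array}{l|c|l}
f & k & S\\ \hline
B=\nu'+\nu\sigma & 1 & -2V/r-r^{-3}\\
A=1-\nu h & 0 & -hB\\
C=V+\nu\sigma & 0 & \sigma B-V/r\\
D=-P'-P\sigma & 1 & -P/r^{2}\\
F=(h-rA)/r^{2} & 0 & -2h(rD+P)/r^{2}\\
\Theta=hB+\sigma A & 1 & \nu\sigma A-AB-h/r^{3}-2rVF\\
K_{2}=q_{2}-2\sigma+2h\sigma^{2}+4hC & 3 & 4(\sigma\Theta-AC-hV/r)\\
K_{1}=-q_{1}-2h^{2}\sigma & 2 & -hK_{2}\\
K_{0}=q_{0}+2h^{3} & 1 & -2hK_{1}-4h^{2}A
\end{array}
\]
The rows are verified by differentiation, using Eqs.~(\ref{sh}) and (\ref{q}) along
with
\[
V'=-(\nu+1/r)V,\quad P''=\nu P'+P/r^{2}-2PV,\quad \nu''=\nu\nu'-4PV-r^{-3},\quad
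h'=\sigma h-A .
\]
For the row of $F$, note that $rF=2Ph-1$. For the row of $K_{2}$, the three terms
$q_{2}-2\sigma$, $2h\sigma^{2}$, and $4hC$ contribute to $S$, respectively,
\[
6\sigma^{2},\qquad -6\sigma^{2}+4\sigma^{2}A+8h\sigma C,\qquad
-8h\sigma C-4AC-4hV/r+4h\sigma B .
\]
Recall that $\sigma\leq0$, $V\geq0$, and $\nu,h,P>0$. Going down the table, each $S$
is nonpositive by virtue of the preceding rows, hence each $f$ is nonnegative. The
inequalities are strict for $B$, therefore for $A$, and therefore for $K_{0}$. This
proves the lemma.

\medskip\noindent\textbf{Lemma 5.} \emph{If a confined soliton has $\dot{N}=0$, then
$\ddot{N}>0$.}

\emph{Proof.} Let $J(r)=-\int_{0}^{r}m\chi\,dr'$. Equation (\ref{Wr}) gives
$J=m(\chi'\psi+\chi\eta)$, whence $J(1)=b^{2}\chi(1)h(1)$. This is impossible if
$\chi<0$ throughout $(0,1)$. Thus $\chi$ has a zero $r_{0}<1$, and $\chi'>0$ by
Lemma 3. The function $J$ first increases and then decreases to $J(1)>0$, so it is
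positive on $(0,1]$.

We claim that $H$ decreases on $(0,1)$. Put $a=1-\nu\eta$, so that
$\mathcal{L}\psi=-1$ takes the form $\eta'=2V\psi-a$. For
$Z=m[(2\psi-1/V)\chi'+2\chi\eta]$ we find
\[
Z(0)=0,\qquad Z'=-2mP\chi'/V<0,\qquad (\eta/\chi')'=VZ/(m\chi'^{2})<0 .
\]
Since $\eta(1)>0$, it follows that $\eta>0$, and hence $\psi>0$, on $(0,1)$. Where
$\nu<0$, we have $a>1$. On the remaining interval, which ends at $r=1$,
\[
(ma)'=-m\,(\nu'\eta+2\nu V\psi)<0 ,
\]
while $a(1)=1-\nu(1)h(1)>0$ by Lemma 4. Thus $a>0$ on $(0,1)$, and
$H'=-2a\eta+2V'\psi^{2}<0$, as claimed. Integration by parts now gives
\begin{equation}
\int_{0}^{1}m\chi\,[H-H(1)]\,dr=\int_{0}^{1}JH'\,dr<0 .  \label{in}
\end{equation}

We extend $\zeta$ continuously into the circle, setting
$\zeta=\zeta(1)\chi/\chi(1)$ there. By Eq.~(\ref{Wr}), for the $C^{1}$ functions $f$
used below,
\begin{equation}
\int_{0}^{\infty}m\zeta\,\mathcal{L}f\,dr=\kappa f(1),\qquad
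\kappa=b^{2}[\zeta'(1-0)-\zeta'(1+0)].  \label{Green}
\end{equation}
The choice $f=\psi$ gives $\int_{0}^{\infty}m\zeta\,dr=0$. Then $f=1$ gives
$\kappa=-2\int_{0}^{\infty}m\zeta\,[V-V(r_{0})]\,dr$. This is positive, because
$\zeta$ and $V-V(r_{0})$ have opposite signs. Finally, take
$f=\ddot{u}/u-\psi^{2}$. As
\[
\mathcal{L}(\ddot{u}/u)=-2\psi+6V\psi^{2},\qquad
\mathcal{L}(\psi^{2})=-2\psi+2V\psi^{2}-2\eta^{2},
\]
we have $\mathcal{L}f=2H$, and therefore
\[
\kappa\,\ddot{b}/b=2\int_{0}^{\infty}m\zeta\,[H-H(1)]\,dr<0
\]
by Lemma 4 and Eq.~(\ref{in}). Equation (\ref{slope}) yields
$\omega\ddot{N}=-\pi\varepsilon b^{3}\ddot{b}>0$. This proves the lemma.
\medskip

To make this local information global, we need to control the ends of the families.

\medskip\noindent\textbf{Lemma 6.} \emph{Fix $\varepsilon$. A family of confined
solitons cannot approach $\omega=0$. It can terminate at a finite $\omega$ only if a
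sequence of its members tends to a soliton with $Y(1)=1/2$. For each large $\omega$,
there is exactly one confined soliton, and $N\rightarrow N_{T}$, $b\rightarrow0$ as
$\omega\rightarrow\infty$.}

\emph{Proof.} As $P/r$ decreases from $[u^{2}(0)-\omega]/2$, a confined soliton has
$u(0)>1$. Suppose that $\omega/u^{2}(0)\rightarrow0$ along a sequence. A subsequence
of $u(r/u(0))/u(0)$ then converges locally in $C^{1}$ to a solution $v\geq0$ of
$(rv')'=-rg_{\infty}v^{3}$, where $v(0)=1$, $g_{\infty}\geq0$, and $g_{\infty}=1$ at
$r<1$. Then $rv'$ is negative and nonincreasing, which contradicts $v\geq0$. Hence
$2<u^{2}(0)/\omega\leq\mathrm{const}$, and $\omega$ is bounded away from zero.

Any sequence of the profiles $U(r)=\omega^{-1/2}u(\omega^{-1/2}r)$ thus has a
subsequence converging locally in $C^{1}$ to a nonzero, nonincreasing solution with
$E\geq0$. That solution tends to zero at infinity, since a nonzero limit $l$ would
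give $E\rightarrow-l^{2}/2$. Hence $U<1/2$ beyond a fixed radius along the
subsequence, and the comparison principle gives a uniform exponential decay. The
convergence is therefore strong in $H^{1}$.

If $\omega$ has a finite limit, we obtain a soliton with $Y(1)\geq1/2$. When this
inequality is strict, the implicit function theorem continues the family. If
$\omega\rightarrow\infty$, the limit is $Q$, so $N\rightarrow N_{T}$ and
$b=\sqrt{\omega}\,U(\sqrt{\omega})\rightarrow0$. The equation for $U$ and its
linearization depend continuously on the inverse radius of the circle,
$\omega^{-1/2}$, up to its zero value. As $Q$ is radially nondegenerate, there is
exactly one radial solution near $Q$ for each large $\omega$. It is confined, because
$-rU'/U$ increases and exceeds $1/2$ at a fixed radius. This proves the lemma.
\medskip

Next, we recall how stability is determined by the operator $L$. The operator $L_{-}$
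is nonnegative, with the kernel spanned by $u$. For a confined soliton, Lemma 3 and
the relation $\dot{N}=-\int uL^{-1}u$ show that $L$ is positive definite on
$u^{\perp}$ if $\dot{N}>0$, and takes negative values on $u^{\perp}$ if $\dot{N}<0$
\cite{VK,W86,GSS}. For bounded $g$, Eq.~(\ref{NLS}) is locally well-posed in $H^{1}$
and conserves the norm and energy \cite{Caz}. Positive definiteness of $L$ and
$L_{-}$ on $u^{\perp}$ then implies orbital stability \cite{W86,GSS}: a solution
starting close enough to the soliton in $H^{1}$ is global, and stays arbitrarily close
to it, up to a phase.

Conversely, let $L$ take negative values on $u^{\perp}$, for any soliton. The
restriction of $L+\lambda^{2}L_{-}^{-1}$ to $u^{\perp}$ has no essential spectrum below
$\omega$. It has a negative eigenvalue at $\lambda=0$, and is positive for
$\lambda>\max V$. Hence it has a kernel at some $\lambda>0$. This gives
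$L_{-}Lf=-\lambda^{2}f$, i.e., an exponentially growing mode.

A useful test function is the generator of dilations, $\Lambda u=u+ru'$, which belongs
to $u^{\perp}$. From $L\Lambda u=-2\omega u-\varepsilon b^{3}\delta(r-1)$ it follows that
\begin{equation}
\int\Lambda u\,L\Lambda u=2\pi\varepsilon b^{4}\,[Y(1)-1].  \label{dil}
\end{equation}
Thus every soliton with $Y(1)<1$ is unstable, and every confined soliton with
$\dot{N}>0$ has $Y(1)>1$.

We can now prove (A) and (B). Let $\Gamma$ be the maximal family of confined solitons
that includes those with large $\omega$. By Lemma 6, it occupies an interval
$(\omega_{0},\infty)$ with $\omega_{0}>0$, and by Lemma 2, $N>N_{T}$ at points
arbitrarily close to $\omega_{0}$. Since $b\rightarrow0$, Eq.~(\ref{slope}) shows that
$\dot{N}>0$ at arbitrarily large $\omega$. By Lemma 5, $\dot{N}$ can only cross zero
upward. It therefore has exactly one zero $\omega_{\ast}$ on $\Gamma$. The norm
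decreases at $\omega<\omega_{\ast}$, passing $N_{T}$ at a unique point $\omega_{1}$, and
increases to $N_{T}$ at $\omega>\omega_{\ast}$.

Take any confined soliton with $\dot{N}\geq0$, and continue it to larger $\omega$.
Lemma 5 keeps $\dot{N}>0$, hence $Y(1)>1$ by Eq.~(\ref{dil}). By Lemma 6, this family
extends to $\omega=\infty$, so it is $\Gamma$. Now take any soliton with $N\leq N_{T}$
and $\dot{N}<0$, and continue it likewise. While $\dot{N}<0$, the norm moves down from
its initial value. By Lemmas 2 and 6, the family can then neither terminate nor reach
$\omega=\infty$. Hence $\dot{N}$ vanishes somewhere, and the family is again $\Gamma$.
This proves (A).

The solitons on $\Gamma$ with $\omega>\omega_{\ast}$ have $\dot{N}>0$, and are orbitally
stable. Any other soliton, apart from $u_{\omega_{\ast}}$, either has $Y(1)<1$, or is
confined with $\dot{N}<0$. In both cases it is unstable, which proves (B).

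It remains to find how the stability interval depends on the contrast. Inequality
(\ref{bound}) follows from Lemma 2. The derivative $\partial_{\varepsilon}u$ solves
$L\partial_{\varepsilon}u=-u^{3}$ at $r>1$ and $L\partial_{\varepsilon}u=0$ at $r<1$, hence
\begin{equation}
\partial N/\partial\varepsilon=\int_{r>1}u^{3}\dot{u}.  \label{deps}
\end{equation}
By Lemma 5, the turning point depends smoothly on $\varepsilon$, and
$dN_{\ast}/d\varepsilon$ is given by Eq.~(\ref{deps}) at $\omega=\omega_{\ast}$. There
$\dot{u}=u\psi<0$ at $r>1$, so $\Delta N$ strictly increases.

At $\varepsilon=0$, we have $u=sQ(sr)$ with $s=\sqrt{\omega}$, and
$\dot{u}=\Lambda u/(2\omega)$. The radial nondegeneracy of $Q$ provides an analytic
continuation to small $\varepsilon$, with $N=N_{T}+\varepsilon\,n(s,\varepsilon)$ and $n$
analytic. Equation (\ref{deps}) gives
\begin{equation}
n(s,0)=\frac{\pi}{2}\int_{s}^{\infty}Q^{4}r\,dr-\frac{\pi}{4}s^{2}Q^{4}(s),\qquad
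\partial_{s}n(s,0)=\pi sQ^{4}(s)\,[Y_{Q}(s)-1],
\end{equation}
where $Y_{Q}=-sQ'/Q$. This function starts from $0$, has a positive derivative by
Lemma 1, and exceeds $1$ somewhere, as $sQ\rightarrow0$. Thus $n(s,0)$ has a single,
nondegenerate minimum at $s_{\ast}$, with the value $-c_{0}$. Since $n(\infty,0)=0$, we
have $c_{0}>0$. The critical point persists for small $\varepsilon$. The corresponding
soliton has $Y(1)$ close to $1$, so it is confined and coincides with
$u_{\omega_{\ast}}$. Hence $\Delta N=c_{0}\varepsilon+O(\varepsilon^{2})$. Finally,
$\int Q^{4}=4N_{T}$ implies $c_{0}=N_{T}T$, with $T$ from Eq.~(\ref{T}) evaluated for
$s_{\ast}Q(s_{\ast}r)$. The Gaussian comparison in the proof of Lemma 2 gives
$T<e^{-2}$. This completes the proof of (C), and of the theorem.

Relation (\ref{bound}) explains the status of the VA. Once the Gaussian value $2\pi$ is
replaced by $N_{T}$, the interval predicted in Ref.~\cite{SM12} has the exact right
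edge, while its left edge is a strict lower bound for every contrast. For example, at
$\Delta g=1$ the bound is $\approx5.15$, and the numerical threshold reported in
Ref.~\cite{SM06} is $5.449$. The linear scaling of $\Delta N$ found in Ref.~\cite{SM12}
is confirmed. However, the variational coefficient $2\pi e^{-2}\approx0.85$ is not the
exact one, as $c_{0}<e^{-2}N_{T}\approx0.79$.

In conclusion, we have proved that a circle of enhanced self-focusing, in any SF or
linear host, supports exactly one stable fundamental soliton for each norm in
$N_{\ast}<N<N_{T}$. No fundamental solitons exist below this interval, and none is stable
above it. The proof uses the conditions that $g$ is nonnegative and has a single
downward step. It does not cover annuli or self-defocusing hosts ($\Delta g>1$), and the
nonlinear dynamics of the marginal soliton at $N=N_{\ast}$ was not considered.

\end{document}
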